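\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\car}{\mathcal C}
\newcommand{\pos}{\mathrm P}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\rank}{rank}

\title{Carath\'eodory Numbers of Elliptic Normal Curves via Christoffel Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
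Baldi, Blekherman and Sinn proved that the moment cone of a totally real elliptic normal curve in $\PP^n$ has Carath\'eodory number $n+1$ if the real locus is connected, and $n+2$ otherwise. We give a short proof that uses only textbook facts about elliptic curves and convex cones. An interior point of the moment cone has two Christoffel polynomials, and it is a sum of $n+1$ atoms exactly when they agree at a real point. They have the same integral, so on a connected curve they must agree somewhere. On a disconnected curve, two strict inequalities force an extra atom. The method also shortens the solution of the truncated moment problem on smooth plane cubics by almost flat extensions.
\end{abstract}

\maketitle

\section{Introduction}

A quadrature rule replaces a measure by finitely many weighted points without changing the integrals of polynomials of a given degree. The number of points needed in the worst case is the Carath\'eodory number of the corresponding moment cone. On the line, this number is known from the theory of orthogonal polynomials. There the largest weight that can be placed at a point is the reciprocal of the value of the \emph{Christoffel polynomial}, the sum of the squares of an orthonormal basis; see \cite{KN,Sch}.

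On a curve of genus one, squares no longer generate the cone of nonnegative forms, and Baldi, Blekherman and Sinn \cite{BBS} discovered that the Carath\'eodory number detects whether the real locus is connected. We show that the classical method still gives their theorem, provided that one uses two Christoffel polynomials and compares them.

\subsection{Main results and related works}

Let $X\subset\PP^n$ be a totally real elliptic normal curve, and let $\pos$ be the cone of quadratic forms on $X$ that are nonnegative on $X(\RR)$. Each $L$ in the dual cone $\pos^\vee$ is a conic combination of evaluations at real points. Write $\car(L)$ for the least number of points required, and $\car_{X,2}$ for the maximum of $\car(L)$ over $\pos^\vee$. The following is \cite[Th.~3]{BBS}, in its full form \cite[Th.~6.1.4]{BBS}.

\begin{theoremintro}[see Theorem~\ref{thm:main}]\label{thm:A}
The number $\car_{X,2}$ equals $n+1$ when $X(\RR)$ is connected and $n+2$ when it is not. In both cases the maximum is attained on a nonempty open set.
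\end{theoremintro}

The only earlier proof we know is the original one. It starts from the face lattice of $\pos$, which is obtained from the theory of positive $2$-torsion points and totally real divisor classes. It uses results on secant varieties and typical ranks to see that the sums of $n+1$ evaluations have nonempty interior. It then locates the boundary of this set among the critical values of the summation map, following Hilbert's method for ternary quartics. The disconnected case needs this analysis on one component, together with a local study of the boundary near a special functional.

Our proof does without the face lattice, secant varieties, critical values and local analysis. Membership of $L$ in $\pos^\vee$ is decided by two moment matrices of size $n+1$. For $L$ in the interior, they have Christoffel polynomials $K_0$ and $K_1$, and
\[
L(K_0)=n+1=L(K_1).
\]
If $X(\RR)$ is connected, this forces $K_0(A)=K_1(A)$ at some real point $A$. Removing the largest possible weight at $A$ then makes both matrices singular at once, which leaves room for only $n$ further atoms. If $X(\RR)$ is disconnected, one positive definite matrix forces $n+1$ atoms onto one component, and one negative value of $L$ forces an atom onto the other. The argument also determines $\car(L)$ for each interior $L$.

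\begin{theoremintro}[see Corollary~\ref{cor:criterion}]\label{thm:B}
For $L\in\interior\pos^\vee$, we have $\car(L)=n+1$ if $K_0-K_1$ has a zero on $X(\RR)$, and $\car(L)=n+2$ otherwise.
\end{theoremintro}

Several ingredients are known, and we prove them in the form we need. The description of $\pos^\vee$ by two matrices (Proposition~\ref{prop:two}) is due to Kummer and Zalar \cite[Th.~1.2, Ex.~3.4, Cor.~3.6]{KZ}, building on the extreme rays found in \cite{BBS}; our proof of it is essentially their argument for a smooth curve. Removing a maximal weight is the classical construction of canonical representations \cite{KN}. It gives the upper bound $n+2$ in \cite[Lem.~6.1.1]{BBS}, following di Dio and Kummer \cite[Th.~4.8]{dDK}. The functional $L_0$ that we perturb in the disconnected case is the one used in \cite{BBS}, and counting real points by the signature of a quadratic form goes back to Hermite and Sylvester. As far as we know, what is new is the comparison of $K_0$ with $K_1$, and the certificate for the lower bound in Proposition~\ref{prop:lower}. For affine cubics in Weierstrass form, Bhardwaj and Zalar \cite[Th.~3.2]{BZ} give a criterion related to Theorem~\ref{thm:B}, in terms of a real root of a univariate quadratic. They rely on \cite{BBS} to know that the root exists in the connected case.

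In Section~\ref{sec:cubics}, which is not needed for Theorem~\ref{thm:A}, we recover the application \cite[Th.~4]{BBS}.

\begin{theoremintro}[see Theorem~\ref{thm:flat}]\label{thm:C}
On a real affine plane cubic with smooth projective closure, a functional on polynomials of degree at most $2d$ has a representing measure if and only if it has an almost flat extension.
\end{theoremintro}

Here the symmetry of an inner product replaces the dimension counts of \cite[App.~B]{BBS}. The results of \cite{BBS} on faces and extreme rays in arbitrary genus are neither used nor reproved.

\section{Preliminaries and notations}

\subsection{Real elliptic normal curves}

Throughout, $X\subset\PP^n$ is a smooth, irreducible, nondegenerate curve of genus one and degree
\[
m=n+1\ge 3,
\]
defined over $\RR$ and with $X(\RR)$ Zariski dense. Let $R_k$ be the space of real forms of degree $k$ on $X$. Fix $0\ne\ell\in R_1$ and put $H=\dv\ell$. A divisor $D$ is \emph{real} if it is invariant under conjugation. In that case $\cL(D)$ denotes the real vector space consisting of $0$ and all $g\in\RR(X)^\times$ with $\dv g+D\ge0$. We write $A\in D$ if $A$ is in the support of $D$.

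We use three standard facts; see \cite[Ex.~IV.4.2]{Har} for the second and \cite[II.5, III.1--3]{Sil} for the others.

\begin{enumerate}[label=(F\arabic*)]
\item\label{RR} \emph{Riemann--Roch.} If $D$ is real and $\deg D>0$, then $\dim\cL(D)=\deg D$. If $D$ is real and $\deg D=0$, then $\cL(D)\neq0$ exactly when $D\sim0$.
\item\label{PN} \emph{Projective normality.} We have $R_k=\ell^k\cL(kH)$ for $k\ge1$.
\item\label{WM} \emph{Weierstrass model.} Over $\RR$, the curve $X$ is isomorphic to the projective closure of
\[
y^2=(x-e_1)(x-e_2)(x-e_3).
\]
It is a group whose neutral element is the point $O$ at infinity. Two divisors of the same degree are linearly equivalent exactly when they have the same sum in this group. The $2$-torsion points are $T_0=O$ and $T_j=(e_j,0)$, and $\dv(x-e_j)=2T_j-2O$ for $j=1,2,3$.
\end{enumerate}

Let $e_1$ be the smallest real root, so that $x\ge e_1$ at all real points other than $O$. If $e_1$ is the only real root, then $X(\RR)$ is connected. Otherwise we order the roots as $e_1<e_2<e_3$, and $X(\RR)$ has the two components
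\[
Y_+=\{x\ge e_3\}\cup\{O\},\qquad Y_-=\{e_1\le x\le e_2\}.
\]
The identity component $Y_+\cong\RR/\mathbb Z$ is then a subgroup of index two, containing $T_3$ but not $T_2$.

\subsection{Nonnegative forms and the moment cone}

We evaluate $q\in R_2$ at $A\in X(\RR)$ by using a unit vector representing $A$. This makes $q$ a continuous function on $X(\RR)$, and we set $\ev_A(q)=q(A)$. The cone
\[
\pos=\{q\in R_2 : q\ge0 \text{ on } X(\RR)\}
\]
is closed and contains no line. Hence it is generated by its extreme rays \cite[Th.~18.5]{Roc}, and its dual cone $\pos^\vee\subset R_2^*$ has nonempty interior. The $\ev_A$ form a compact set and take the value $1$ on $x_0^2+\dots+x_n^2$. Their conic hull is therefore closed, and it equals $\pos^\vee$ by the separation theorem.

Thus each $L\in\pos^\vee$ has a \emph{representation} $L=\sum_{i=1}^r\lambda_i\ev_{A_i}$, with \emph{weights} $\lambda_i>0$ and distinct \emph{atoms} $A_i\in X(\RR)$. The least possible $r\ge 0$ is $\car(L)$.

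\section{Nonnegative forms and moment matrices}

\subsection{The moment matrix of a torsion point}

Let $j$ be an index for which $T_j$ is real. Thus $j\in\{0,1\}$ if $X(\RR)$ is connected, and $j\in\{0,1,2,3\}$ otherwise. Put
\[
H_j=H+T_j-O,\qquad W_j=\cL(H_j),\qquad
w_j=\begin{cases}\ell^2 & \text{if } j=0,\\ (x-e_j)\,\ell^2&\text{if } j\neq0.\end{cases}
\]
The divisors $H_j$ have degree $m$ and are pairwise inequivalent, and $\dim W_j=m$. For $0\ne s\in W_j$ let
\[
Z_j(s)=\dv s+H_j .
\]
These are exactly the effective real divisors equivalent to $H_j$. By \ref{PN} and \ref{WM}, nonzero $s,t\in W_j$ satisfy
\begin{equation}\label{eq:div}
w_jst\in R_2,\qquad \dv(w_jst)=Z_j(s)+Z_j(t).
\end{equation}
The signs of the functions $x-e_j$, together with continuity, give
\begin{equation}\label{eq:sign}
\begin{aligned}
&w_js^2\ge0 \text{ on } X(\RR) &&\text{for } j=0,1,\\
&w_js^2\ge0 \text{ on } Y_+ \ \text{ and }\ w_js^2\le0 \text{ on } Y_- &&\text{for } j=2,3.
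\end{aligned}
\end{equation}

\begin{definition}
The $j$-th \emph{moment matrix} of $L\in R_2^*$ is the symmetric bilinear form on $W_j$ given by $M_j(L)(s,t)=L(w_jst)$.
\end{definition}

\begin{lemma}\label{lem:rankone}
For $A\in X(\RR)$, the form $M_j(\ev_A)$ has rank one and kernel $\cL(H_j-A)$. It is negative semidefinite if $j\in\{2,3\}$ and $A\in Y_-$, and positive semidefinite otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, the quadric $w_jst$ vanishes at $A$ exactly when $s$ or $t$ lies in $\cL(H_j-A)$. This subspace is a hyperplane of $W_j$ by \ref{RR}. The sign is given by \eqref{eq:sign}.
\end{proof}

\subsection{Two matrices describe the moment cone}

\begin{proposition}[cf.\ \cite{KZ}]\label{prop:two}
A functional $L\in R_2^*$ lies in $\pos^\vee$ if and only if $M_0(L)$ and $M_1(L)$ are positive semidefinite. It lies in $\interior\pos^\vee$ if and only if both are positive definite.
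\end{proposition}

\begin{proof}
Let $q$ span an extreme ray of $\pos$, and suppose that $q$ has a nonreal zero $Q$. By \ref{RR} there is a nonconstant $g\in\cL(Q+\overline Q)$. It has no real pole, so after scaling $|g|\le1$ on $X(\RR)$. We have $gq\in R_2$ by \ref{PN}, and the decomposition $2q=(1+g)q+(1-g)q$ contradicts extremality.

So all zeros of $q$ are real, and they have even order because $q\ge0$. Write $\dv q=2D$. Since $2D\sim2H$, the sum of $D-H$ in the group is a real $2$-torsion point $T_j$. Hence $D=Z_j(s)$ for some $s\in W_j$, and $q=c\,w_js^2$ with $c\in\RR^\times$ by \eqref{eq:div}. Now \eqref{eq:sign} forces $j\in\{0,1\}$ and $c>0$.

Thus $\pos$ is generated by the forms $w_js^2$ with $j\in\{0,1\}$ and $s\in W_j$, which is the first claim. The second follows because positive definiteness is an open condition, and because interior points of $\pos^\vee$ are strictly positive on $\pos\setminus\{0\}$.
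\end{proof}

\section{Carath\'eodory numbers}

\subsection{Christoffel polynomials and upper bounds}

Let $L\in\interior\pos^\vee$. For $j=0,1$, choose a basis $s_{j,1},\dots,s_{j,m}$ of $W_j$ that is orthonormal for $M_j(L)$. The \emph{Christoffel polynomials} of $L$ are
\[
K_j=w_j\,(s_{j,1}^2+\dots+s_{j,m}^2)\in R_2 .
\]
By orthonormality,
\begin{equation}\label{eq:trace}
L(K_0)=m=L(K_1).
\end{equation}
In the chosen basis $M_j(L)$ is the identity matrix, while $M_j(\ev_A)$ is positive semidefinite of rank one, with trace $K_j(A)$. So $K_j(A)>0$ for all $A\in X(\RR)$, and for $\lambda\in\RR$,
\begin{equation}\label{eq:eig}
M_j(L-\lambda\,\ev_A)\ \text{ has the eigenvalues }\ 1,\dots,1,\ 1-\lambda K_j(A).
\end{equation}

\begin{proposition}\label{prop:upper}
Let $L\in\pos^\vee$.
\begin{enumerate}
\item If $L\in\partial\pos^\vee$, then every representation of $L$ has at most $m$ atoms.
\item If $L\in\interior\pos^\vee$, then every $A\in X(\RR)$ occurs in a representation of $L$ with at most $m+1$ atoms.
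\item If in addition $K_0(A)=K_1(A)$, then $A$ occurs in a representation with at most $m$ atoms.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{prop:two}, there are $j\in\{0,1\}$ and $0\ne s\in\ker M_j(L)$. For any such $j$ and $s$, the form $w_js^2$ is nonnegative and $L(w_js^2)=0$. So every atom lies in $Z_j(s)$, which has degree $m$.

(ii) Put
\[
L'=L-\lambda\,\ev_A,\qquad \lambda=\frac1{\max\{K_0(A),K_1(A)\}}.
\]
By \eqref{eq:eig}, both $M_0(L')$ and $M_1(L')$ are positive semidefinite, and at least one is singular. Hence $L'\in\partial\pos^\vee$ by Proposition~\ref{prop:two}, and (i) applies to $L'$.

(iii) Now both matrices are singular. As in (i), the atoms of $L'$ lie in a divisor $Z_0(s)$ and also in a divisor $Z_1(t)$. These effective divisors of degree $m$ are different, because $H_0\not\sim H_1$. So they have at most $m-1$ points in common.
\end{proof}

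\subsection{Signs and lower bounds}

\begin{proposition}\label{prop:lower}
Every $L\in\interior\pos^\vee$ satisfies $\car(L)\ge m$. If $X(\RR)$ is disconnected, then $\car(L)\ge m+1$ on a nonempty open subset of $\interior\pos^\vee$.
\end{proposition}

\begin{proof}
For interior $L$ the matrix $M_0(L)$ has rank $m$, and each atom contributes a summand of rank one. This proves the first claim.

Let $X(\RR)$ be disconnected. Since $T_2$ and $T_3$ lie in different cosets of $Y_+$, we can write $\{2,3\}=\{j,k\}$ so that the sum of $H_j$ in the group lies in $Y_+$. Take $m$ distinct points of $Y_+\cong\RR/\mathbb Z$. By translating all of them by a common element, we can give their sum any value in $Y_+$. So there are distinct $A_1,\dots,A_m\in Y_+$ with
\[
D=A_1+\dots+A_m\sim H_j .
\]
Write $D=Z_j(s)$ and $q=w_js^2$. By \eqref{eq:div} and \eqref{eq:sign}, the form $q$ vanishes at the $A_i$, is nonnegative on $Y_+$, and is strictly negative on $Y_-$. Consider the open set
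\[
U=\{L\in\interior\pos^\vee : M_k(L)\text{ is positive definite and } L(q)<0\}.
\]

Let $L\in U$, and take any representation of $L$. It has an atom on $Y_-$, since $L(q)<0$. The atoms on $Y_-$ contribute a negative semidefinite form to $M_k(L)$, by Lemma~\ref{lem:rankone}. So the rank one contributions of the atoms on $Y_+$ add up to a positive definite form, and there are at least $m$ of them. Hence $\car(L)\ge m+1$.

To see that $U\ne\emptyset$, put $L_0=\sum_i\ev_{A_i}$, so that $L_0(q)=0$. By Lemma~\ref{lem:rankone}, the form $M_k(L_0)$ is positive semidefinite with kernel $\cL(H_k-D)$. This kernel is zero because $D\not\sim H_k$. For $B\in Y_-$ and small $\varepsilon>0$, the functional $L_0+\varepsilon\,\ev_B$ therefore satisfies both inequalities defining $U$. It has a representation with $m+1$ atoms, so it is interior by Proposition~\ref{prop:upper}(i).
\end{proof}

\subsection{The main theorem}

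\begin{theorem}\label{thm:main}
For a totally real elliptic normal curve $X\subset\PP^n$,
\[
\car_{X,2}=\begin{cases} n+1&\text{if $X(\RR)$ is connected},\\ n+2&\text{if $X(\RR)$ is disconnected}.\end{cases}
\]
In both cases $\{L\in\pos^\vee:\car(L)=\car_{X,2}\}$ contains a nonempty open subset of $R_2^*$.
\end{theorem}

\begin{proof}
Suppose that $X(\RR)$ is connected, and let $L\in\interior\pos^\vee$. Then $L$ is a nonzero conic combination of evaluations, and $L(K_0-K_1)=0$ by \eqref{eq:trace}. So $K_0-K_1$ is neither everywhere positive nor everywhere negative on $X(\RR)$, and it has a zero by the intermediate value theorem. Propositions~\ref{prop:upper}(iii) and~\ref{prop:lower} give $\car(L)=m$. On the boundary, $\car(L)\le m$ by Proposition~\ref{prop:upper}(i).

If $X(\RR)$ is disconnected, then $\car(L)\le m+1$ on all of $\pos^\vee$ by Proposition~\ref{prop:upper}. Equality holds on a nonempty open set by Proposition~\ref{prop:lower}.
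\end{proof}

\subsection{Discussion: higher degrees and minimal representations}

The $d$-th Veronese image of $X$ is an elliptic normal curve of degree $d(n+1)$ in its span. So for forms of degree $2d$, the Carath\'eodory number is $d(n+1)$ in the connected case and $d(n+1)+1$ in the disconnected case.

The proof also identifies the atoms and weights of the representations with $m$ atoms.

\begin{corollary}\label{cor:criterion}
Let $L\in\interior\pos^\vee$. A point $A\in X(\RR)$ occurs in a representation of $L$ with $m$ atoms if and only if $K_0(A)=K_1(A)$, and its weight is then $1/K_0(A)$. If there is such a point, then $\car(L)=m$. Otherwise $\car(L)=m+1$.
\end{corollary}

\begin{proof}
If $A$ has weight $\lambda$ in a representation with $m$ atoms, then $M_j(L-\lambda\,\ev_A)$ has rank at most $m-1$ for $j=0,1$. So $\lambda K_0(A)=1=\lambda K_1(A)$ by \eqref{eq:eig}. The remaining statements follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
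\end{proof}

\section{The moment problem on affine plane cubics}\label{sec:cubics}

\subsection{Avoiding finitely many points}

On an affine curve the atoms must avoid the points at infinity. The next statement is \cite[Lem.~6.2.6]{BBS}; an analogue on the line appears in \cite{BKM}.

\begin{lemma}\label{lem:avoid}
Let $L\in\interior\pos^\vee$, and let $F\subset X(\RR)$ be finite. Then $L$ has a representation with at most $m+1$ atoms, none of which is in $F$.
\end{lemma}

\begin{proof}
For $j=0,1$, identify $W_j$ with $\RR^m$ by the orthonormal basis, and write $M_j(\ev_A)=v_j(A)v_j(A)^{\mathsf T}$ with $0\neq v_j(A)\in W_j$. By Lemma~\ref{lem:rankone}, we have $A\in Z_j(s)$ exactly when $s\perp v_j(A)$. Hence, for real points $A$ and $B$,
\[
B\in Z_j(v_j(A))\iff v_j(A)\perp v_j(B)\iff A\in Z_j(v_j(B)).
\]
Choose $A\in X(\RR)$ outside $F$ and outside the finitely many divisors $Z_j(v_j(B))$ with $B\in F$ and $j\in\{0,1\}$. Form $L'$ as in the proof of Proposition~\ref{prop:upper}(ii), and let $j$ maximize $K_j(A)$. Then $v_j(A)\in\ker M_j(L')$. So the atoms of $L'$ lie in $Z_j(v_j(A))$, which contains no point of $F$.
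\end{proof}

\subsection{Almost flat extensions}

Let $C=\{h=0\}$ be a real affine plane cubic with smooth projective closure $\overline C$, and let $S_k$ be the image of $\RR[u,v]_{\le k}$ in $\RR[u,v]/(h)$. For a functional $\Lambda$ defined in degrees up to at least $2k$, let $N_k(\Lambda)$ be the form $(p,p')\mapsto\Lambda(pp')$ on polynomials of degree at most $k$. Following \cite{BBS}, an \emph{almost flat extension} of $L\in S_{2d}^*$ is an extension $\widetilde L\in S_{2d+4}^*$ for which $N_{d+2}(\widetilde L)$ is positive semidefinite of rank at most $\rank N_d(L)+1$.

We use two general results. By the Richter--Tchakaloff theorem \cite[Th.~1.24]{Sch}, a functional $L\in S_{2d}^*$ is integration against a measure on $C(\RR)$ exactly when it is a conic combination of evaluations at points of $C(\RR)$. The flat extension theorem of Curto and Fialkow \cite{CF} (see also \cite{Lau}) concerns a functional $\Lambda$ on $\RR[u,v]_{\le2e}$ such that $N_e(\Lambda)$ is positive semidefinite and $\rank N_e(\Lambda)=\rank N_{e-1}(\Lambda)=r$. It says that $\Lambda$ is a positive combination of the evaluations at $r$ distinct points of $\RR^2$.

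\begin{theorem}\label{thm:flat}
Let $d\ge1$. A functional $L\in S_{2d}^*$ is integration against a measure on $C(\RR)$ if and only if it has an almost flat extension.
\end{theorem}

\begin{proof}
Let $X$ be the $d$-th Veronese image of $\overline C$, so that $m=3d$. Homogenization identifies $S_{2d}$ with $R_2$ and $N_d(L)$ with $M_0(L)$. It takes evaluation at $A\in C(\RR)$ to a positive multiple of $\ev_A$.

Suppose that $L$ has a representation with atoms $A_1,\dots,A_r\in C(\RR)$; we may assume $L\neq0$. It suffices to find a representation with at most $\rank M_0(L)+1$ atoms in $C(\RR)$, since the same sum of evaluations then defines $\widetilde L$. If $L$ is interior, then $\rank M_0(L)=m$, and we apply Lemma~\ref{lem:avoid} to the real points at infinity. Otherwise $r\le m$ by Proposition~\ref{prop:upper}(i). The kernel of $M_0(L)$ lies in $\cL(H-A_1-\dots-A_{r-1})$, which has dimension $m-r+1$. So $r\le\rank M_0(L)+1$, and the given representation will do.

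For the converse we argue as in \cite{BBS}. Given $\widetilde L$, there is $e\in\{d+1,d+2\}$ such that $N_e(\widetilde L)$ and $N_{e-1}(\widetilde L)$ have the same rank $r$. By the flat extension theorem, the pullback of $\widetilde L$ to $\RR[u,v]_{\le 2e}$ is given by $r$ points $A_i\in\RR^2$ with weights $\lambda_i>0$. The evaluations at these points are linearly independent on $\RR[u,v]_{\le e-1}$, because $\rank N_{e-1}(\widetilde L)=r$. For each $p$ in this space we have $\deg(hp)\le e+2\le2e$, so $\sum_i\lambda_ih(A_i)p(A_i)=0$. Hence $h(A_i)=0$ for all $i$.
\end{proof}

\end{document}
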